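\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}
\title[Intrinsic ergodicity and the number of mistakes]{On intrinsic ergodicity and the number of mistakes in almost specification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subshift has almost specification with mistake function $g$ if its words can be concatenated after changing at most $g(n)$ letters in each word of length $n$. Pavlov showed that $g \equiv 4$ is compatible with multiple measures of maximal entropy. Climenhaga and Pavlov showed that $g \equiv 1$ is not, and asked about $g \equiv 2$ and $g \equiv 3$.

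We prove that a mistake function $g$ forces intrinsic ergodicity if and only if $\liminf g(n) \leq 3$. In that case, every potential with the Bowen property has a unique equilibrium state, on the subshift and on each of its subshift factors. We also prove uniqueness under one-sided almost specification with $\liminf g(n)/\ln\ln n < 1/2$. This answers a second question of Climenhaga and Pavlov, and the order $\ln\ln n$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Every subshift carries an invariant measure whose entropy equals the topological entropy. When there is only one such \textbf{measure of maximal entropy}, the subshift is called \textbf{intrinsically ergodic}. Bowen (\cite{bowen}) proved that this holds under the specification property, and more generally that specification gives a unique equilibrium state for each potential with what is now called the Bowen property.

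We study a weakening of specification due to Pfister and Sullivan (\cite{PS}). A subshift has \textbf{almost specification} if any words of its language can be concatenated, provided that $g(n)$ letters may be changed in each word of length $n$. It has \textbf{one-sided almost specification} if two words can always be joined with all of the changes made in the left one, or always with all of them made in the right one. The function $g$ is called the mistake function. Section~\ref{defs} has the formal definitions.

Climenhaga and Thompson (\cite{CT}) asked whether almost specification implies intrinsic ergodicity. Counterexamples were found independently by Kwietniak, Oprocha, and Rams (\cite{KOR}) and by Pavlov (\cite{pavlov}), whose example has $g \equiv 4$. Pavlov also proved that $g \equiv 1$ rules out two measures of maximal entropy with disjoint supports. Climenhaga and Pavlov (\cite{CP}) then showed that $g \equiv 1$ implies intrinsic ergodicity, and asked whether $g \equiv 2$ or $g \equiv 3$ does (Question 1.3 of \cite{CP}). Our main result is that both do.

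\begin{theorem}\label{mainthm}
Let $X$ be a subshift with almost specification with a mistake function $g$ satisfying $\liminf_{n \to \infty} g(n) \leq 3$. Then every potential with the Bowen property, on $X$ or on any subshift factor of $X$, has a unique equilibrium state. In particular, $X$ and all of its subshift factors are intrinsically ergodic.
\end{theorem}

Pavlov's example shows that $3$ cannot be replaced by $4$. It does not cover mistake functions which reach $4$ only on long words, and we modify it to handle those as well.

\begin{theorem}\label{mainex}
For every mistake function $g$ with $\liminf_{n \to \infty} g(n) \geq 4$, some subshift has almost specification with mistake function $g$ and has exactly two ergodic measures of maximal entropy. These measures have disjoint supports.
\end{theorem}

So a mistake function forces intrinsic ergodicity if and only if $\liminf g(n) \leq 3$. For the other weakening of specification studied in \cite{pavlov}, which allows gaps of length $f(n)$ between words, the corresponding condition is known to be $\liminf f(n)/\ln n = 0$ (see \cite{pavlov} and \cite{pavlov2}).

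The number $3$ arises as follows. A word has two ends, and with three changes available, one of the ends can always be repaired with a single change. One change in a word of length $n$ reduces word counts by a factor of order at most $n$. Since $\sum 1/n$ diverges, this loss is too small for a proper subshift of the measure center to have full entropy. With two changes at each end, the relevant series is $\sum 1/n^2$.

To exclude distinct measures with the same support, we use a separate entropy argument, which also applies to one-sided almost specification. For that property, Climenhaga and Pavlov proved intrinsic ergodicity when $g$ is bounded, and gave a counterexample with $g(n) = 1 + 2\lfloor \log_2 \log_2 n \rfloor$ (Theorems 1.1 and 1.4 of \cite{CP}). They asked whether any unbounded $g$ forces intrinsic ergodicity (Question 1.5 of \cite{CP}). We show that the growth rate in their example is optimal up to a constant factor.

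\begin{theorem}\label{onesided}
Let $X$ be a subshift with one-sided almost specification with a mistake function $g$ satisfying
\[
\liminf_{n \to \infty} \frac{g(n)}{\ln \ln n} < \frac{1}{2}.
\]
Then every potential on $X$ with the Bowen property has a unique equilibrium state. In particular, $X$ is intrinsically ergodic.
\end{theorem}

We have not found the best constant in Theorem~\ref{onesided}, which lies between $1/2$ and $2/\ln 2$. We also do not address the statistical properties which are proved in \cite{CP} for $g \equiv 1$.

\begin{question}
What is the best constant in Theorem~\ref{onesided}? Is the measure of maximal entropy in Theorem~\ref{mainthm} always Bernoulli?
\end{question}

Section~\ref{defs} contains definitions and standard estimates. Section~\ref{OS} proves a criterion for two equilibrium states to be equal, and deduces Theorem~\ref{onesided}. Section~\ref{AS} proves Theorems~\ref{mainex} and~\ref{mainthm}.

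\begin{remark}
The introduction of the arXiv version of \cite{CP} states, without details, that higher-power shifts give one-sided counterexamples with $g(n) < C \log\log n$ for arbitrarily small $C$. Theorem~\ref{onesided} shows that there are no such examples. Passing to a higher power shortens gaps, but it does not merge mistakes which are far apart.
\end{remark}

\section{Definitions and preliminaries}\label{defs}

\begin{definition}
A \textbf{subshift} over a finite alphabet $A$ is a nonempty closed set $X \subset A^{\zz}$ with $\sigma X = X$, where $\sigma$ is the shift. Its \textbf{language} $\cL = \cL(X)$ consists of the finite words which occur in its points, and $\cL_n$ consists of those of length $n$. For $w \in \cL_n$, we write $|w| = n$ and $[w] = \{x \in X : x_0 \ldots x_{n-1} = w\}$.
\end{definition}

We call $X$ \textbf{irreducible} if for all $a, b \in \cL$ there is a word $t$ with $atb \in \cL$, and \textbf{mixing} if $t$ can be taken of any sufficiently large length. The \textbf{Hamming distance} $d(w,w')$ between words of equal length is the number of positions at which they differ. We write $d(w, \cL)$ for the distance from $w$ to $\cL_{|w|}$.

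\begin{definition}
A \textbf{mistake function} is a function $g : \nn \to \nn = \{1,2,\ldots\}$ with $g(n)/n \to 0$. A subshift has \textbf{almost specification with mistake function $g$} if for all nonempty $w^{(1)}, \ldots, w^{(k)} \in \cL$ there are words $\bar w^{(i)}$ with $d(w^{(i)}, \bar w^{(i)}) \leq g(|w^{(i)}|)$ and $\bar w^{(1)} \ldots \bar w^{(k)} \in \cL$.
\end{definition}

Unlike \cite{pavlov}, we do not require $g$ to be nondecreasing.

\begin{definition}
A subshift has \textbf{right almost specification with mistake function $g$} if for all $x, y \in \cL$ with $y$ nonempty there is $\bar y$ with $d(y, \bar y) \leq g(|y|)$ and $x \bar y \in \cL$. \textbf{Left almost specification} is the mirror image of this property, and \textbf{one-sided almost specification} means either of the two.
\end{definition}

\begin{definition}
The \textbf{measure center} $X_0$ of $X$ is the subshift whose language consists of the words $w$ with $\mu([w]) > 0$ for some invariant probability measure $\mu$ on $X$. We call $X$ \textbf{central} if $X = X_0$.
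\end{definition}

The subshifts $X$ and $X_0$ have the same invariant measures, so $X_0$ is central.

\begin{definition}
A \textbf{potential} is a continuous function $\varphi : X \to \mathbb{R}$. Write $S_n \varphi = \sum_{i=0}^{n-1} \varphi \circ \sigma^i$. The potential has the \textbf{Bowen property} if there is $B$ such that $|S_n\varphi(x) - S_n\varphi(x')| \leq B$ for all $n$, all $w \in \cL_n$, and all $x, x' \in [w]$.
\end{definition}

All H\"older potentials have this property. For $w \in \cL$ and $\mathcal{D} \subset \cL$, put
\[
\Phi(w) = \sup_{x \in [w]} S_{|w|}\varphi(x), \qquad \Lambda_n(\mathcal{D}) = \sum_{w \in \mathcal{D} \cap \cL_n} e^{\Phi(w)}.
\]

\begin{definition}
The \textbf{pressure} of $\varphi$ is $P(\varphi) = \lim_n \frac{1}{n} \ln \Lambda_n(\cL)$. An \textbf{equilibrium state} is an invariant probability measure $\mu$ with $h(\mu) + \int \varphi \, d\mu = P(\varphi)$.
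\end{definition}

The measures of maximal entropy are the equilibrium states of $\varphi = 0$. Equilibrium states exist, and almost all of their ergodic components are equilibrium states (see Chapter 9 of \cite{walters}). It is therefore enough to prove uniqueness among the ergodic ones. Reversing all sequences preserves entropy, the Bowen property, and equilibrium states, and so we may exchange left and right when convenient.

Whenever a potential with the Bowen property is given, we subtract a constant so that $P(\varphi) = 0$, and then take $B \geq 2\|\varphi\|_\infty$.

We write $H$ for Shannon entropy. For a random variable $\xi$ with values in a finite set $S$ and any $\psi : S \to \mathbb{R}$, Jensen's inequality gives
\begin{equation}\label{gibbs}
H(\xi) + \EE\, \psi(\xi) \leq \ln \sum_{a \in S} e^{\psi(a)}.
\end{equation}
A \textbf{$\mu$-random word} of length $n$ is a random word which equals each $w \in \cL_n$ with probability $\mu([w])$.

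\begin{lemma}\label{basic}
Let $\varphi$ have the Bowen property, normalized as above.
\begin{enumerate}
\item[(a)] If $w_1 \ldots w_k \in \cL$, where the $w_i$ are words, then
\[
\sum_i \Phi(w_i) - kB \leq \Phi(w_1 \ldots w_k) \leq \sum_i \Phi(w_i).
\]
\item[(b)] If $w, w' \in \cL_n$, then $|\Phi(w) - \Phi(w')| \leq 3B\, d(w,w')$.
\item[(c)] If $\mu$ is an equilibrium state and $Y$ is a $\mu$-random word of length $n$, then $H(Y) + \EE\,\Phi(Y) \geq 0$. Also, $\Lambda_n(\{w : \mu([w]) > 0\}) \geq 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), split the ergodic sum into $k$ pieces. For (b), split it into $d(w,w')$ single terms and at most $d(w,w') + 1$ intervals on which the words agree. Each piece contributes at most $B$ to the difference. For (c), we have $H(Y) \geq n h(\mu)$ by subadditivity, and $\EE\,\Phi(Y) \geq n \int \varphi\, d\mu$. The last assertion then follows from (\ref{gibbs}).
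\end{proof}

\section{One-sided almost specification}\label{OS}

We begin with a criterion used in both uniqueness theorems. Suppose that we concatenate blocks drawn from two different equilibrium states, with random lengths. The places where the measure changes are partly visible in the result, which produces extra entropy. This gives a contradiction unless enough entropy is lost in repairing the blocks. Entropy is also gained from the choice of cut points in \cite{pavlov} and \cite{CC}. Here we must allow the scale of each block to depend on everything before it, with no control over that dependence.

\begin{proposition}\label{switch}
Let $\mu^+$ and $\mu^-$ be ergodic equilibrium states for a potential with the Bowen property on a subshift $X$, and let $0 < \theta < 1/2$. Suppose that for every $\epsilon > 0$ there are a nonempty set $\cC \subset \cL$, an integer $D \geq 1$, and a bounded function $L : \cC \to \nn$ satisfying $D \leq \epsilon \ln L(x)$ for all $x$, with the following property. For each $x \in \cC$ and each integer $\ell \in [L(x), 2L(x))$, there are pairs $(Y^+, W^+)$ and $(Y^-, W^-)$ of random words of length $\ell$ such that
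\begin{enumerate}
\item[(i)] $Y^s$ is $\mu^s$-random for each sign $s$;
\item[(ii)] $xW^s \in \cC$ and $d(Y^s, W^s) \leq D$ always hold;
\item[(iii)] $H(Y^+ \mid W^+) + H(Y^- \mid W^-) \leq 2\theta \ln L(x)$.
\end{enumerate}
Then $\mu^+ = \mu^-$.
\end{proposition}

\begin{proof}
Suppose that $\mu^+ \neq \mu^-$, and fix $\theta' \in (\theta, 1/2)$. Choose a large integer $b$ and then a small $\eta \in (0,1)$ so that
\[
\kappa := \left(\tfrac{1}{2} - 2b\eta\right) \ln b - \ln 3 \quad \text{satisfies} \quad (1-\eta)\kappa > \theta' \ln b.
\]
By the ergodic theorem, there are $r$ and a function $\chi : A^r \to \{+,-\}$ which, for each $s$, takes the value $s$ on a $\mu^s$-random word with probability at least $1 - \eta$. Choose $\epsilon$ so small that $4B\epsilon < \theta' - \theta$, and so that $1 \leq D \leq \epsilon \ln L$ implies
\begin{equation}\label{large}
3r(D+1)L^{-\eta} \leq \eta \quad \text{and} \quad \kappa\big((1-\eta)\log_b L - 2\big) \geq \theta' \ln L.
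\end{equation}
Take $\cC$, $D$, and $L$ for this $\epsilon$, and let $L_*$ and $L^*$ be the minimum and maximum of $L$.

We define a random sequence of blocks, starting from a fixed $x_0 \in \cC$. Given the first $k-1$ steps, put $L_k = L(x_{k-1})$ and $m_k = \lfloor \log_b L_k \rfloor$. Choose a sign $s_k$ and an integer $\ell_k \in [L_k, L_k + b^{m_k})$, uniformly and independently. Then draw $(Y_k, W_k)$ from the law provided for $x_{k-1}$, $\ell_k$, and $s_k$, and put $x_k = x_{k-1}W_k \in \cC$. Write
\[
\cH_k = (s_1, W_1, \ldots, s_k, W_k), \qquad Z_K = W_1 \ldots W_K \in \cL.
\]
The history $\cH_K$ records the lengths of the blocks, and the word $Z_K$ does not. Put $K_0 = 3L^* + r$. We claim that for $k \leq K - K_0$,
\begin{equation}\label{gain}
H(\ell_k \mid \cH_{k-1}, s_k) - H(\ell_k \mid \cH_{k-1}, s_k, Z_K) \geq \theta'\, \EE \ln L_k.
\end{equation}

To prove this, fix values of $\cH_{k-1}$ and $s_k$, and number the positions of $W_k W_{k+1} \ldots$ from $0$. Let $s(i)$ be the sign of the block containing position $i$, and let $\chi(i)$ be the value of $\chi$ on the letters in positions $[i, i+r)$.

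For the moment, fix $\ell_k$ as well. Whether $i$ lies in block $k'$, and where in that block it lies, is determined by $\cH_{k'-1}$ and $\ell_{k'}$. This has two consequences. First, $s(i)$ is uniformly distributed if $i \geq \ell_k$. Second, there is probability at most $\eta$ that $[i,i+r)$ lies in a single block $k'$ and that $\chi$ differs from $s_{k'}$ on the corresponding subword of $Y_{k'}$.

A block has at most $r(D+1)$ positions $i$ for which $[i,i+r)$ either leaves the block or meets a place where $Y_{k'}$ and $W_{k'}$ differ. An interval $I$ meets at most $2 + |I|/L_*$ blocks. Therefore, if $|I| \geq L_*^{\eta}$ and $i$ is chosen uniformly from $I$, independently of the process, then (\ref{large}) gives
\begin{equation}\label{test}
\PP\big(\chi(i) \neq s(i)\big) \leq \eta + r(D+1)\left(\frac{2}{|I|} + \frac{1}{L_*}\right) \leq 2\eta.
\end{equation}

Now let $\ell_k$ vary, and write $\ell_k = L_k + \sum_{j < m_k} \beta_j b^j$. The digits $\beta_j$ are independent and uniform in $\{0, \ldots, b-1\}$. For each $j$ with $\eta \log_b L_k \leq j < m_k$, we guess $\beta_j$ from $Z_K$ and the higher digits. Let $\omega$ be uniform in $\{0, \ldots, b^j - 1\}$ and independent of the process, and put
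\[
i_q = L_k + \sum_{j' > j} \beta_{j'} b^{j'} + q b^j + \omega \qquad (0 \leq q \leq b).
\]
Let $\hat\beta$ be the least $q$ with $\chi(i_q) \neq s_k$, or $\infty$ if there is none. Since $i_q < 3L^*$ and $k \leq K - K_0$, all of the letters inspected belong to $Z_K$.

If $q < \beta_j$, then $i_q < \ell_k$, and so $s(i_q) = s_k$. If $q = \beta_j + 1$, then $i_q \geq \ell_k$, and so $s(i_q) \neq s_k$ with probability $1/2$. We apply (\ref{test}), conditionally on $\ell_k$, to these values of $q$, of which there are at most $b$. It follows that $\hat\beta \in \{\beta_j, \beta_j + 1\}$ with probability at least $1/2 - 2b\eta$. By first revealing whether $\hat\beta$ equals $\beta_j$, $\beta_j + 1$, or neither, we get
\[
H\big(\beta_j \mid Z_K, (\beta_{j'})_{j' > j}\big) \leq H(\beta_j \mid \hat\beta) \leq \ln 3 + \left(\tfrac{1}{2} + 2b\eta\right)\ln b = \ln b - \kappa.
\]
(The first inequality uses the independence of $\omega$.) There are at least $(1-\eta)\log_b L_k - 2$ such $j$, and every other digit has conditional entropy at most $\ln b$. The chain rule and (\ref{large}) now give (\ref{gain}), after averaging over $\cH_{k-1}$ and $s_k$.

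The block $W_k$ is determined by $\cH_{k-1}$, $\ell_k$, and $Z_K$. Hence
\begin{align*}
H(Z_K) &= H(\cH_K) - H(\cH_K \mid Z_K) \\
&= \sum_{k=1}^K H(W_k \mid \cH_{k-1}, s_k, \ell_k) \\
&\qquad + \sum_{k=1}^K \big( H(s_k, \ell_k \mid \cH_{k-1}) - H(s_k, \ell_k \mid \cH_{k-1}, Z_K) \big).
\end{align*}
Each term of the last sum is nonnegative, and is at least the left-hand side of (\ref{gain}). For any pair $(Y,W)$ from the hypothesis, Lemma~\ref{basic}(b) and (c) give
\[
H(W) + \EE\,\Phi(W) \geq H(Y) - H(Y \mid W) + \EE\,\Phi(Y) - 3BD \geq -H(Y \mid W) - 3BD.
\]
We average this over the sign using (iii), and apply Lemma~\ref{basic}(a). Since $3BD + B \leq 4B\epsilon \ln L_k$, the result is
\[
H(Z_K) + \EE\,\Phi(Z_K) \geq (\theta' - \theta - 4B\epsilon) \sum_{k=1}^K \EE \ln L_k - K_0 \ln L^*.
\]
The right-hand side grows at least linearly in $K$. By (\ref{gibbs}), the left-hand side is at most $\ln \sum_{n \leq 2KL^*} \Lambda_n(\cL)$, which is $o(K)$ because $P(\varphi) = 0$. This is a contradiction.
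\end{proof}

\begin{proof}[Proof of Theorem~\ref{onesided}]
We may assume that $X$ has right almost specification. Let $\mu^+$ and $\mu^-$ be ergodic equilibrium states. Choose $\rho > \liminf g(n)/\ln\ln n$, $a > 1$, and $\theta$ with $a\rho < \theta < 1/2$. We verify the hypothesis of Proposition~\ref{switch} with $\cC = \cL$ and $D = g(n)$, where $n$ is large and $g(n) \leq \rho \ln\ln n$. All terms $o(1)$ below tend to $0$ as $n \to \infty$, uniformly in $x$ and $\ell$.

Fix $x \in \cL$. For each sign $s$, take a $\mu^s$-random word $\tilde Y^s$ of length $n$, and change at most $D$ of its letters to obtain $\tilde W^s$ with $x\tilde W^s \in \cL$. Let $J^s \subset \{1, \ldots, n\}$ be the random set of changed positions, and define
\[
G(t) = \sum_{s \in \{+,-\}} \EE \sum_{p \in J^s,\ p \leq e^t} \ln p.
\]
Since $\ln p \int_{\ln p}^{\infty} t^{-2}\,dt = 1$ for $p \geq 2$, we have $\int_0^\infty G(t) t^{-2}\,dt \leq 2D$. The integral of $1/t$ over $[(\ln\ln n)^2, \ln n]$ is $(1 - o(1))\ln\ln n$. So some $t$ in this interval satisfies
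\begin{equation}\label{scale}
G(t) \leq (2\rho + o(1))\, t.
\end{equation}
Put $L(x) = \lfloor e^t/2 \rfloor$. Then $2L(x) \leq n$, $\ln L(x) = (1 - o(1))t$, and $D/\ln L(x) = o(1)$.

For $\ell \in [L(x), 2L(x))$, let $Y^s$ and $W^s$ be the prefixes of length $\ell$ of $\tilde Y^s$ and $\tilde W^s$. Conditions (i) and (ii) hold. Given $W^s$, the word $Y^s$ is determined by the set $J = J^s \cap [1,\ell]$ and the letters of $Y^s$ on $J$. Give these data the weight $\prod_{p \in J} (|A| p^a)^{-1}$. The weights of all possible data sum to at most $C = \prod_{p \geq 1} (1 + p^{-a}) < \infty$. Applying (\ref{gibbs}) to the logarithm of the weight, and then using (\ref{scale}), we get
\[
H(Y^+ \mid W^+) + H(Y^- \mid W^-) \leq 2\ln C + 2D \ln |A| + aG(t) \leq (2a\rho + o(1)) \ln L(x).
\]
Thus, for any $\epsilon > 0$, both (iii) and $D \leq \epsilon \ln L(x)$ hold once $n$ is large enough. Therefore $\mu^+ = \mu^-$.
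\end{proof}

\section{Almost specification}\label{AS}

We first construct the examples. As in \cite{pavlov}, points consist of runs of constant sign, and each long run must satisfy two Hamming codes. We add a second rule, which controls the short runs and can be maintained with one change in each short word.

\begin{proof}[Proof of Theorem~\ref{mainex}]
Choose $n_0$ with $g(n) \geq 4$ for all $n \geq n_0$, and put $\ell = 6n_0$. The alphabet is $\{+,-\} \times \{0,1\} \times \zz/N\zz$, where $N$ is chosen below. We call the coordinates of a letter its sign, bit, and tag. A \textbf{run} of a sequence is a maximal interval of constant sign. It is \textbf{long} if it is infinite or has length at least $\ell$. It is \textbf{plain} if it is not long and none of its tags is $0$.

Consider a finite long run, with positions numbered $0, \ldots, n-1$. Let $m$ satisfy $n/8 < 2^m \leq n/4$. The two \textbf{zones} of the run are
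\[
[n_0,\ n_0 + 2^m) \quad \text{and} \quad [2n_0 + 2^m,\ 2n_0 + 2^{m+1}).
\]
At least $n_0$ positions of the run lie before, between, and after the zones. Label the positions of each zone by the vectors of $\mathbb{F}_2^m$, in a fixed order. The run is \textbf{balanced} if its tags sum to $0$ and, in each zone, the labels of the positions with bit $1$ sum to $0$.

Among the runs of length $n$ with a given sign, the proportion which are balanced is $4^{-m}/N \leq 64/(Nn^2)$. Any finite long run can be balanced by changing one letter in each zone, without changing signs. Indeed, in each zone we flip the bit whose label is the current sum, and at one of these two positions we also correct the tag.

Let $X$ be the set of sequences in which every finite long run is balanced and no $n_0$ consecutive runs are all plain. A violation of either rule is visible in a finite window, so $X$ is a subshift.

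To prove almost specification, take nonempty $w^{(1)}, \ldots, w^{(k)} \in \cL$. Concatenate them, and extend to a bi-infinite sequence by repeating the first and last letters. In this sequence, make the following changes.
\begin{enumerate}
\item Balance each finite long run which is not already balanced.
\item If the first letter of $w^{(i)}$ is not in a long run, set its tag to $0$. When $|w^{(i)}| \geq n_0$, treat the last letter of $w^{(i)}$ in the same way.
\end{enumerate}
Call a run \textbf{internal} to a word if it lies in the word and contains neither its first nor its last letter. Runs internal to $w^{(i)}$ are runs of a point of $X$, so they are not changed. At most two other runs meet $w^{(i)}$, and each accounts for at most two changes in $w^{(i)}$. So no word receives more than four changes.

Suppose that $|w^{(i)}| < n_0$. If $w^{(i)}$ receives a change of type (1), then it lies inside a long run and meets only one zone, and so receives no other change. Otherwise it receives at most one change, of type (2). In all cases, at most $g(|w^{(i)}|)$ letters of $w^{(i)}$ are changed.

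In the new sequence, no plain run contains the first letter of any $w^{(i)}$. Thus $n_0$ consecutive plain runs would lie in a single $w^{(i)}$, necessarily of length at least $n_0$. By (2) they would all be internal to $w^{(i)}$, contradicting $w^{(i)} \in \cL$. So the new sequence is in $X$, which proves almost specification.

It remains to find the measures of maximal entropy. Give a run of length $n$ the weight $2(2N)^{-n}$, and give a string of runs the product of their weights. For a fixed sign, the plain runs have total weight at most $2\ell$. The other permitted finite runs have total weight at most
\[
2\sum_{n < \ell} \frac{n}{N} + 2\sum_{n \geq \ell} \frac{64}{Nn^2} \leq \alpha := \frac{2(\ell^2 + 64)}{N}.
\]
Put $S = \sum_{j=0}^{n_0 - 1} (2\ell)^j$, and choose $N$ so that $\alpha S \leq 1/2$. We split each permitted string of finite runs at the runs which are not plain. This shows that the strings with a given initial sign, together with the empty string, have total weight at most $S \sum_{k \geq 0} (\alpha S)^k \leq 2S$.

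A word $w \in \cL_n$ is determined by its first sign, its string of internal runs, the length of its first run, and the remaining bits and tags. If $w$ has $\tau(w)$ changes of sign, then it has at least $\tau(w) - 1$ internal runs. Therefore
\[
\sum_{w \in \cL_n} 2^{\tau(w)} \leq 8Sn(2N)^n.
\]
Apply (\ref{gibbs}) to a $\mu$-random word of length $n$, divide by $n$, and let $n \to \infty$. We see that every invariant measure $\mu$ on $X$ satisfies
\[
h(\mu) + (\ln 2)\, \mu(\{x : x_0 \text{ and } x_1 \text{ have different signs}\}) \leq \ln(2N).
\]
The two full shifts of constant sign are contained in $X$ and have entropy $\ln(2N)$. So $X$ has entropy $\ln(2N)$, and every measure of maximal entropy is carried by these two full shifts. The ergodic ones are exactly their uniform Bernoulli measures.
\end{proof}

For Theorem~\ref{mainthm} we need several lemmas. The first reduces the problem to central subshifts; such a reduction is also used in \cite{CP}. Recall that a factor map between subshifts is a sliding block code of some radius $\rho$, and maps the words of length $n + 2\rho$ onto the words of length $n$.

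\begin{lemma}\label{center}
Let $X$ have almost specification with mistake function $g$. Then so does $X_0$. If $\pi : X \to X'$ is a factor map of radius $\rho$, then $\pi(X_0) = X'_0$, and $X'$ has almost specification with mistake function $(2\rho+1)g + 2\rho$.
\end{lemma}

\begin{proof}
Take a list of words in $\cL(X_0)$ of total length $n$, and apply almost specification in $X$ to this list repeated $q$ times. The result consists of $q$ words of length $n$, each a permitted modification of the concatenated list. One such modification $\bar w$ occurs at least $q|A|^{-n}$ times for infinitely many $q$. A limit point of the corresponding empirical measures is invariant and gives $[\bar w]$ positive measure. So $\bar w \in \cL(X_0)$.

Every invariant measure on $X'$ is the image of one on $X$, which gives $\pi(X_0) = X'_0$. Finally, given words of $X'$, choose preimages and remove $\rho$ letters from both ends of each. Join the results using almost specification, extend to a point of $X$, and apply $\pi$. Each change affects at most $2\rho + 1$ letters of the corresponding word. The only other affected letters are within $\rho$ of its ends.
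\end{proof}

Until the proof of Theorem~\ref{mainthm}, \emph{$X$ is central and has almost specification with $\gamma := \liminf g(n) < \infty$}. The set $\Gamma = \{n : g(n) \leq \gamma\}$ is infinite. Given $a, b \in \cL$, we can extend $a$ to the left and $b$ to the right so that their lengths lie in $\Gamma$. Hence
\begin{equation}\label{twowords}
d(ab, \cL) \leq 2\gamma \qquad \text{for all } a, b \in \cL.
\end{equation}
A \textbf{shield} for $a \in \cL$ is a word of $\cL$ which has length in $\Gamma$ and contains $4\gamma + 1$ disjoint copies of $a$. Shields exist by Poincar\'e recurrence, since $X$ is central. A copy of $a$ survives any $4\gamma$ changes to a shield. Applying (\ref{twowords}) to two shields shows that $X$ is irreducible.

\begin{definition}
A \textbf{connector} is a triple $(u,v,c)$ of nonempty words in $\cL$ with $|c| = |u| + |v|$, such that $xcy \in \cL$ whenever $xu \in \cL$ and $vy \in \cL$.
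\end{definition}

The next lemma is a two-sided version of an extremal argument of \cite{CP}. It is in the spirit of Bertrand's construction of a synchronizing word under specification (\cite{bertrand}).

\begin{lemma}\label{connector}
$X$ has a connector.
\end{lemma}

\begin{proof}
By (\ref{twowords}), $d(ab, \cL)$ has a maximum $\Delta$ over nonempty $a, b \in \cL$. For a pair attaining it, let $R(a,b)$ be the set of words in $\cL$ at distance $\Delta$ from $ab$. Among these pairs, choose $(u,v)$ with $|R(u,v)|$ minimal.

Suppose that $xu, vy \in \cL$. Since $\cL$ is closed under taking subwords, every word in $\cL$ of length $|xuvy|$ differs from $xuvy$ in at least $\Delta$ of the positions occupied by $uv$. So $(xu, vy)$ also attains the maximum, and
\[
R(xu, vy) \subset \{xcy : c \in R(u,v)\}.
\]
By minimality, these sets are equal. Thus any $c \in R(u,v)$ gives a connector.
\end{proof}

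\begin{lemma}\label{free}
Let $(u,v,c)$ be a connector, and let $\cF = \{wc : vwu \in \cL\}$.
\begin{enumerate}
\item[(a)] $\cF$ is contained in $\cL$ and is closed under concatenation. Every word of $\cL$ is a subword of a word of $\cF$.
\item[(b)] $\cF$ contains words of all sufficiently large lengths, and $X$ is mixing.
\item[(c)] There is $D_0$ such that every $y \in \cL$ with $|y| \geq D_0$ is within Hamming distance $D_0$ of a word of $\cF$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $vwu$ and $vw'u$ are in $\cL$, then so is $vwcw'u$. This proves the first sentence of (a). The second follows from irreducibility.

For (b), let $p$ be the greatest common divisor of the lengths of the words in $\cF$. As $|wc| = |vwu|$, $p$ divides the length of every word $vwu \in \cL$. Let $V$ and $U$ be shields for $v$ and $u$. By irreducibility, $V$ can be followed by a later occurrence of $u$, so the positions of all copies of $v$ in $V$ are congruent modulo $p$. The same holds for the copies of $u$ in $U$.

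Take a letter $i$ with $Vi \in \cL$. By (\ref{twowords}), both $VU$ and $ViU$ are within distance $2\gamma$ of $\cL$. In each repaired word, a copy of $v$ from $V$ and a copy of $u$ from $U$ survive. This gives two words of the form $vwu$ in $\cL$ whose lengths differ by $1$ modulo $p$, and so $p = 1$. By (a), $\cF$ then has words of every length at least some $n_1$.

Given $a, b \in \cL$, choose $t$ and $t'$ with $atu, vt'b \in \cL$. For any $wc \in \cF$, two uses of the connector give $atc\,wc\,t'b \in \cL$. So $X$ is mixing.

For (c), put $K = |V| + |U| + |c| + n_1$ and $D_0 = 2K + 4\gamma$. Let $y'$ be $y$ with $K$ letters removed from each end. Two uses of (\ref{twowords}) give $d(Vy'U, \cL) \leq 4\gamma$. Hence $vt\bar y' t'u \in \cL$ for some words with $d(y', \bar y') \leq 4\gamma$, $|t| \leq |V|$, and $|t'| \leq |U|$. Choose $f_1, f_2 \in \cF$ of lengths $K - |t|$ and $K - |t'c|$. Then $f_1 (t\bar y' t'c) f_2$ is in $\cF$ and is within distance $D_0$ of $y$.
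\end{proof}

The following fact holds for every finite $\gamma$.

\begin{proposition}\label{fullsupport}
A potential on $X$ with the Bowen property has at most one ergodic equilibrium state with full support.
\end{proposition}

\begin{proof}
Let $\mu^+$ and $\mu^-$ be such measures, and use the notation of Lemma~\ref{free}. We apply Proposition~\ref{switch} with $\theta = 1/4$, $\cC = \cF$, $D = 2D_0 + |c|$, and a large constant function $L$.

Call $y \in \cL$ \textbf{good} if $y = y_1 w y_2$, where $y_1$ ends with $v$, $y_2$ begins with $u$, and both have length between $D$ and $T$. By ergodicity and full support, we can fix $T$ so that a $\mu^{\pm}$-random word of any length $\ell \geq 2T$ is good with probability at least $1 - 1/(8D)$.

To each $y \in \cL_\ell$ we assign $\bar y \in \cF$ with $d(y, \bar y) \leq D$. If $y$ is not good, we use Lemma~\ref{free}(c). If $y$ is good, then $wc \in \cF$, and we put $\bar y = f_1 wc f_2$. Here $f_1 \in \cF$ is within distance $D_0$ of $y_1$, and $f_2 \in \cF$ is within distance $D_0$ of $y_2$ with its first $|c|$ letters removed. In this case, $y$ and $\bar y$ agree outside their first and last $T$ letters.

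Let $Y$ be a $\mu^{\pm}$-random word of length $\ell \in [L, 2L)$, and let $W = \bar Y$. A Hamming ball of radius $D$ has at most $(\ell|A|)^D$ elements. By first revealing whether $Y$ is good, we get
\[
H(Y \mid W) \leq \ln 2 + 2T\ln|A| + \tfrac{1}{8}\ln(2L|A|).
\]
For large $L$ this is at most $\frac{1}{4}\ln L$, and $D \leq \epsilon \ln L$. Since $\cF$ is closed under concatenation, all hypotheses of Proposition~\ref{switch} hold.
\end{proof}

The next lemma is the only place where the number $3$ is used.

\begin{lemma}\label{oneend}
Suppose that $\gamma \leq 3$. Let $X'$ be a subshift factor of $X$, and let $u, v \in \cL(X')$. Then there are $K$ and $r$ for which at least one of the following holds.
\begin{enumerate}
\item[(R)] Every $w \in \cL(X')$ can be changed within one interval of length at most $r$ to a word $\bar w$ such that $\bar w t u \in \cL(X')$ for some $t$ with $|t| \leq K$.
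\item[(L)] Every $w \in \cL(X')$ can be changed within one interval of length at most $r$ to a word $\bar w$ such that $v t \bar w \in \cL(X')$ for some $t$ with $|t| \leq K$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $X' = X$. Take shields $V$ and $U$ for $v$ and $u$, and put $K = \max(|V|,|U|)$ and $r = 1$. Suppose that (L) fails for a word $a$ and that (R) fails for a word $b$. Since $X$ is mixing, there is a word $w = aw'b \in \cL$ with $|w| \in \Gamma$.

Almost specification gives $\bar V \bar w \bar U \in \cL$, with at most three changes in each of the three words. The word $\bar V$ contains $v$, so at least two letters of $a$ were changed. The word $\bar U$ contains $u$, so at least two letters of $b$ were changed. This contradicts $d(w, \bar w) \leq 3$.

For a factor map of radius $\rho$, apply this case to preimages of $u$, $v$, and $w$, and take the image of the resulting word. This gives the same alternative in $X'$, with $r = 2\rho + 1$ and with $K + 2\rho$ in place of $K$.
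\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Let $X'$ be a subshift factor of $X$, possibly $X$ itself, and let $\varphi$ be a potential on $X'$ with the Bowen property. By Lemma~\ref{center}, we may assume that both subshifts are central, and $X'$ has almost specification with a mistake function of finite lower limit $\gamma$. From now on, $A$, $\cL$, and shields refer to $X'$.

Take a connector $(u,v,c)$ for $X'$ and apply Lemma~\ref{oneend}. Reversal takes connectors to connectors, with the roles of $u$ and $v$ exchanged. So we may assume that (R) holds. Let $\cF$ be as in Lemma~\ref{free}.

By Proposition~\ref{fullsupport}, it suffices to show that every equilibrium state $\mu$ has full support. Let $\cM = \{w \in \cL : \mu([w]) > 0\}$, and suppose that there is a word $z \in \cL \setminus \cM$. By mixing, we can fix a word $q = vt_0v \in \cL$ with $|t_0| \geq r$.

\medskip
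\noindent\emph{Step 1: many words of $\cM$ can follow $q$ without being changed.} For a word $p$, let $\cE_p$ be the set of nonempty $w \in \cM$ with $qpw \in \cL$. We claim that for some $p$,
\begin{equation}\label{manywords}
\inf_{n \geq 1} \Lambda_n(\cE_p) > 0.
\end{equation}
The proof uses the covering argument by which Furstenberg (\cite{furstenberg}) related entropy to Hausdorff dimension.

Let $\Omega$ be the compact set of sequences $y = y_0 y_1 \ldots$ whose subwords all lie in $\cM$, and let $Q$ be a shield for $q$. Take $y \in \Omega$. By (\ref{twowords}) and compactness, $Qy$ differs in at most $2\gamma$ places from a sequence whose subwords all lie in $\cL$. A copy of $q$ from $Q$ survives in this sequence, and so does a tail of $y$. Hence there is a pair $(j,p)$ such that $y_j \ldots y_{j+n-1} \in \cE_p$ for all $n \geq 1$.

Suppose that (\ref{manywords}) fails for every $p$. Enumerate the countably many pairs $(j,p)$. For the $i$th pair, where $i \geq 1$, choose $n \geq 1$ with $\Lambda_j(\cL)\Lambda_n(\cE_p) \leq 2^{-i-1}$, and collect the words $w'w \in \cM$ with $|w'| = j$, $|w| = n$, and $w \in \cE_p$. Every $y \in \Omega$ begins with one of the collected words. By compactness, a finite set $\cW$ of them has the same property. By Lemma~\ref{basic}(a), $\sum_{w \in \cW} e^{\Phi(w)} \leq 1/2$.

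Let $M$ be the greatest length of a word in $\cW$. Every word of $\cM$ begins some sequence in $\Omega$, and $\Omega$ is closed under the shift. So a word of length $n$ in $\cM$ consists of at least $n/M - 1$ words from $\cW$, followed by a word of length less than $M$. It follows that
\[
\Lambda_n(\cM) \leq \Big(\sum_{j < M} \Lambda_j(\cL)\Big) \sum_{k \geq n/M - 1} 2^{-k} \longrightarrow 0.
\]
This contradicts Lemma~\ref{basic}(c). We may therefore fix $p$ satisfying (\ref{manywords}).

\medskip
\noindent\emph{Step 2: these words give a subset of $\cF$ with infinite weight.} For $w \in \cE_p$, apply (R) to $qpw$. The changed interval cannot meet both the initial and the final copy of $v$ in $q$. So we obtain a word $v\alpha\bar w t u \in \cL$, where $|\alpha| \leq |qp|$, $|t| \leq K$, and $\bar w$ differs from $w$ only within an interval of length at most $r$. Put $\beta = tc$ and
\[
f(w) = \alpha \bar w \beta \in \cF, \qquad \cF' = \{f(w) : w \in \cE_p\}.
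\]
Here $|\alpha| + |\beta| \leq K_1 := |qp| + K + |c|$. By Lemma~\ref{basic}(a) and (b), $\Phi(f(w)) \geq \Phi(w) - C$ for a constant $C$.

The word $w$ is determined by $f(w)$, the lengths of $\alpha$ and $\beta$, the position of the changed interval, and the original letters there. So a word of length $N$ equals $f(w)$ for at most $(K_1+1)^2 |A|^r N$ words $w$. By (\ref{manywords}),
\begin{equation}\label{diverge}
\sum_{f \in \cF'} e^{\Phi(f)} \geq \frac{e^{-C}}{(K_1+1)^2|A|^r} \sum_{n \geq 1} \frac{\Lambda_n(\cE_p)}{n + K_1} = \infty.
\end{equation}

\medskip
\noindent\emph{Step 3: concatenation gives positive pressure.} As in the treatment of $g \equiv 1$ in \cite{pavlov}, the divergence of the harmonic series now produces too many words.

Since $z$ does not occur in any $w \in \cE_p$, each occurrence of $z$ in $f(w)$ meets $\alpha$, $\beta$, or the changed interval. There are thus at most $(K_1 + r)|z|$ occurrences. By irreducibility and Lemma~\ref{free}(a), some word $m \in \cF$ has more occurrences of $z$ than this. Then $m$ is not a subword of any word in $\cF'$.

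For $f_1, \ldots, f_k \in \cF'$, the word $f_1 m f_2 m \ldots f_k m$ is in $\cF$, and hence in $\cL$. If the first occurrence of $m$ in this word is preceded by $i$ letters, then $i \leq |f_1| < i + |m|$. So the word leaves at most $|m|$ possibilities for $f_1$. By induction, it arises from at most $|m|^k$ tuples $(f_1, \ldots, f_k)$.

By (\ref{diverge}), there is a finite set $\cF'' \subset \cF'$ with
\[
\frac{e^{\Phi(m) - 2B}}{|m|} \sum_{f \in \cF''} e^{\Phi(f)} \geq 2.
\]
Let $M'$ be the greatest value of $|fm|$ for $f \in \cF''$. Summing over all tuples from $\cF''$ and using Lemma~\ref{basic}(a), we get
\[
\sum_{n \leq kM'} \Lambda_n(\cL) \geq 2^k \qquad \text{for every } k.
\]
This contradicts $P(\varphi) = 0$. So every equilibrium state has full support, and Proposition~\ref{fullsupport} completes the proof.
\end{proof}

\end{document}
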